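\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\crat}{cr}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Abelian normal subgroups that almost fill balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct elementary amenable groups of exponential growth in which an abelian normal subgroup contains all but an arbitrarily small proportion of infinitely many balls. Hence Gustafson's $5/8$ theorem has no analogue for balls, whatever constant below $1$ replaces $5/8$. The degree of commutativity of a group can be $0$ for one generating set and close to $1$ for another, the limit defining it need not exist, and it can differ from the conjugacy ratio. This answers questions of Antol\'in, Martino and Ventura and of Cox. For every prime $p$, including $2$, balls can likewise be almost filled by elements of order $p$. In contrast, in every group of exponential growth the conjugacy ratio of the ball of radius $r$ is at most $r^{-1+o(1)}$ for almost all $r$.
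\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Write $c(A)$ for the number of conjugacy classes that meet a subset $A$ of a group. Two random elements of a finite group $F$ commute with probability $c(F)/|F|$, and this number controls the structure of $F$. Gustafson \cite{Gus} showed that $F$ is abelian once it exceeds $5/8$, and Neumann \cite{Neu} showed that any positive lower bound makes $F$ bounded-by-abelian-by-bounded.

From now on, generating sets are finite, symmetric and contain the identity, so that $S^r$ is the ball of radius $r$. The \emph{degree of commutativity} \cite{AMV} and the \emph{conjugacy ratio} \cite{Cox,CCM} of $G=\langle S\rangle$ are
\[
\dc_S(G)=\limsup_{r\to\infty}\frac{|\{(g,h)\in S^r\times S^r: gh=hg\}|}{|S^r|^2},
\qquad
\crat_S(G)=\limsup_{r\to\infty}\frac{c(S^r)}{|S^r|}.
\]
Antol\'in, Martino and Ventura \cite{AMV} conjectured that $\dc_S(G)>5/8$ only if $G$ is abelian, and that $\dc_S(G)>0$ only if $G$ is virtually abelian. They also asked whether $\dc_S(G)$ is independent of $S$, and whether the $\limsup$ is a limit. Cox \cite[Question 2]{Cox} asked whether $\dc_S(G)=\crat_S(G)$.

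The conjecture holds when $|S^{r+1}|/|S^r|\to1$ \cite{AMV,Toi}, for hyperbolic groups \cite{AMV}, and for right-angled Artin groups with certain generating sets \cite{Val}. Tointon \cite{Toi} also proved its analogue for random walks. Cox \cite{Cox} and de las Heras, Klopsch and Zozaya \cite{HKZ} treated the groups $H\wr\Z$ by showing that the base group has density zero. For abelian-by-cyclic groups of exponential growth, with generating sets adapted to the splitting, Guo \cite{Guo} proved that $c(S^r)/|S^r|=O(\log r/r)$.

A normal subgroup of infinite index can have positive density, as $F_2\leqslant F_2\times\Z$ does \cite{Toi,HKZ}, but in that example the subgroup is itself a finitely generated group of exponential growth. Our main result is that an \emph{abelian} normal subgroup can account for nearly the whole ball.

\begin{thm}\label{main}
Let $\varepsilon>0$ and let $\Gamma$ be any finitely generated group, possibly trivial. There are a finitely generated elementary amenable group $G$ of exponential growth, an abelian normal subgroup $K$ of $G$, and a generating set $S$ of $G\times\Gamma$ such that
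\[
\limsup_{r\to\infty}\frac{|K\cap S^r|}{|S^r|}\geq1-\varepsilon .
\]
\end{thm}

So a degree of commutativity close to $1$ excludes no finitely generated group as a direct factor. Both parts of the conjecture fail, and the three questions have negative answers.

\begin{cor}\label{maincor}
Let $0<\varepsilon<1/2$.
\begin{enumerate}[(i)]
\item There is an elementary amenable group $G=\langle S\rangle$ of exponential growth with $\dc_S(G)\geq1-\varepsilon$ and $\crat_S(G)\leq1/2$, for which the sequence defining $\dc_S(G)$ does not converge.
\item There is an elementary amenable group $H$ with generating sets $S_1,S_2$ such that $\dc_{S_1}(H)\geq1-\varepsilon$ and $\dc_{S_2}(H)=0$.
\end{enumerate}
\end{cor}

\begin{rem}
One cannot take $\varepsilon=0$, since \eqref{gap} below gives $\dc_S(G)\leq1-1/(4|S|^2)$ for every non-abelian group. Our radii are very sparse. We do not decide whether the proportion of commuting pairs can have positive $\liminf$ in a group that is not virtually abelian.
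\end{rem}

The construction also applies to power laws. Goffer and Greenfeld \cite{GG} found a group with free subgroups in which a law $x^n=1$ of large exponent holds with probability tending to $1$; see also \cite{GGO}. On the other hand, a group in which $x^2=1$ holds with positive probability along a random walk is virtually abelian, by a theorem of Amir, Blachar, Gerasimova and Kozma \cite{ABGK}. For balls, no exponent has such consequences.

\begin{thm}\label{torsion}
Let $p$ be a prime, $\varepsilon>0$, and $\Gamma$ a finitely generated group. There are a finitely generated elementary amenable group $G$ of exponential growth and a generating set $S$ of $G\times\Gamma$ such that, for infinitely many $r$, at least $(1-\varepsilon)|S^r|$ elements of $S^r$ have order $p$.
\end{thm}

Taking $\Gamma$ free, every law lying in the commutator subgroup of a free group, and every law $x^n=1$ with $n\geq2$, holds with probability close to $1$ on infinitely many balls of a group that satisfies no law. Finally, a short argument shows that the conjugacy ratio obeys a bound close to Guo's in general.

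\begin{thm}\label{rate}
Let $G=\langle S\rangle$ have exponential growth and let $\varepsilon>0$. Then $c(S^r)/|S^r|\leq r^{-1+\varepsilon}$ for all $r$ outside a set of density zero.
\end{thm}

Free groups show that the exponent is optimal. For acylindrically hyperbolic groups the exact order of decay was found by Ding and Yang \cite{DY}.

The group in Theorem \ref{main} lies in a permutational wreath product with a large finite lamp group. As in the work of Bartholdi and Erschler on inverted orbits \cite{BE}, its balls are dominated by the words that reach the most lamps. For a sparse set of integers $L$, we arrange that $(a^Lb^{-L})^7$ reaches a new lamp at every step and is trivial in the top group. The main task is to show that competing words lose enough lamps to outweigh their number. This multi-scale estimate is modelled on the comparison of energy and entropy by Fr\"ohlich and Spencer \cite{FS}.

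We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. The letter $C$ denotes constants that may change from line to line. None of these constants depends on the order $q$ of the finite lamp group.

Section 2 constructs the group. Section 3 gives normal forms for its elements, and Section 4 studies their shape. Theorem \ref{main} and Corollary \ref{maincor} are proved in Section 5, Theorem \ref{torsion} in Section 6, and Theorem \ref{rate} in Section 7.

\section{A family of permutational wreath products}

\subsection{Tapes}
A \emph{tape} is a copy of $\Z$ with a permutation $\sigma$. Two letters act on it on the right, by $x\cdot a=x+1$ and $x\cdot b=\sigma(x+1)$. Intervals are intervals of integers, and $W(\rho)=[-\rho,\rho)$.

The \emph{collar of unit $R$} around $W(\rho)$ is the $7$-cycle that sends each of
\[
-\rho-3R,\quad-\rho-R,\quad-\rho,\quad\rho,\quad\rho+R,\quad\rho+2R,\quad\rho+3R
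\]
to the preceding point, and the first to the last. We build $\sigma$ outwards from radius $0$. Adding a \emph{ring of type $(R,R')$} at radius $\rho$ means adding the collar of unit $R'$ around $W(\rho+R)$. The radius then becomes $\rho+R+3R'$. The set $W(\rho+R)\setminus W(\rho)$ is a $b$-cycle of length $2R$, called a \emph{shell of width $R$} around $W(\rho)$. The rest of the ring consists of five intervals of length $R'$ or $2R'$, each a $b$-cycle. Rings of types $(u,u)$ and $(2u,u)$ can increase the radius by any multiple of $u$ that is at least $12u$. We call this \emph{padding with unit $u$}.

Put $\eta=10^{-5}$. Fix $B=2^\nu p_1\cdots p_h$, where the $p_i>7$ are distinct primes, $2^\nu\geq\max(32,2p_1,\dots,2p_h)$, and each of $2^\nu,p_1,\dots,p_h$ is at most $B^{\eta/400}$. Taking sufficiently many consecutive primes achieves this. Let $v_1$ be a sufficiently large integer and set
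\[
v_{j+1}=\lceil(1+\eta)v_j\rceil,\qquad \ell_j=B^{v_j},\qquad P_j=\min(\ell_j^{100},\ell_{j^+}),
\]
where $j^+$ is the least power of $4$ greater than $j$. Then $\ell_j^{1+\eta}\leq\ell_{j+1}\leq\ell_j^{1+2\eta}$, $v_j\asymp(1+\eta)^j$ and $\ell_{j+1}\mid P_j\mid P_{j+1}$. If $n>1$ is a power of $4$, then $P_{n-1}=\ell_n$.

For each divisor $e$ of $B/2$ we define a \emph{plain tape}. Pad with unit $1$ up to radius $3B$. Then, for $u=B,B^2,\dots$ in turn, add rings of types $(u,eu)$ and $(eu,u)$, and pad with unit $u$ up to radius $3Bu$.

There is one more tape, the \emph{master tape}. Let $\tau$ be the total number of tapes. On each of them a ring ends at radius $3\ell_j$, and the \emph{$j$-th truncation} is obtained by making $\sigma$ the identity outside $[-3\ell_j,3\ell_j]$. The master tape agrees with a plain tape up to radius $3\ell_1$. Suppose it has been built up to radius $3\ell$, where $\ell=\ell_j$. Stage $j$ has three parts.
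\begin{enumerate}[(a)]
\item For each prime $p\mid B$, add a ring of type $(R_p,\ell)$, where $2R_p$ is the least common multiple of $2\ell$ and the $p$-part of $P_j$.
\item For each of the $\tau$ permutations $\sigma'$ given by the $j$-th truncations and each prime $p\mid B$, add $\lceil\ell^{\eta/2}\rceil$ copies of the following \emph{replica} of $\sigma'$. Let $D$ be the $p$-part of $B\ell$. Add $D$ rings of type $(23\ell,\ell)$, indexed by $i\in\Z/D\Z$. Choose an interval $z_i+[-8\ell,8\ell]$ in the shell of ring $i$, on the positive side if $i=0$ and on the negative side otherwise. Add the translate by $z_i$ of the collar of unit $\ell$ around $W(4\ell)$, and set
\[
\sigma(z_i+x)=z_{i+\sigma'(x)-x}+\sigma'(x)\qquad(|x|\leq3\ell).
\]
The shells modified in this way are no longer called shells.
\item Pad with unit $\ell$ up to radius $3\ell_{j+1}$.
\end{enumerate}
Parts (a) and (b) increase the radius by a multiple of $\ell$ of size $O(\ell^{1+3\eta/4})$, so (c) is possible when $v_1$ is large.

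\begin{lem}\label{cycles}
On each tape, the length of every $b$-cycle in $W(3\ell_{j+1})$ divides $P_j$.
\end{lem}

\begin{proof}
By induction, only the replicas of stage $j$ need checking. On $\bigcup_i(z_i+W(3\ell))$ give $z_i+x$ the coordinates $(x,x-i)\in W(3\ell)\times\Z/D\Z$. Then $b$ acts as on the replicated tape in the first coordinate, and adds $1$ in the second. A cycle of length $c$ thus gives cycles of length $\operatorname{lcm}(c,D)$.

Next, $b$ runs through $z_i+[-4\ell,-3\ell)$, then through $z_{i+6\ell}+[3\ell,4\ell)$, and then goes to $z_{i+6\ell}-4\ell$. These cycles have length $\operatorname{lcm}(2\ell,D)$. What remains of each modified shell is a cycle of length $46\ell-14\ell=32\ell$. All these numbers divide $P_j$.
\end{proof}

\subsection{The action of short words}
Words are in $a^{\pm1},b^{\pm1}$ and need not be reduced. Each letter has a \emph{type}, $a$ or $b$, and a sign. For a word $w$, let $|w|$ be its length, $\varphi(w)$ its exponent sum, $n_a(w)$ and $n_b(w)$ the numbers of letters of each type, and $\ch(w)$ the number of changes of type. Exchanging $a$ and $b$ gives the word $\bar w$.

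Put a lamp at each point of each tape, name it by its starting position, and let $w$ move the lamps. The letter $a$ \emph{scans} the lamp it moves from $-1$ to $0$, and $a^{-1}$ scans the lamp it moves from $0$ to $-1$. Let $X$ be the disjoint union of the $\tau$ tapes, and $\Sc(w)\subseteq X$ the set of scanned lamps. The \emph{overlap}
\[
\ov(w)=\tau n_a(w)-|\Sc(w)|
\]
counts repeated scans. It is at least the sum of the overlaps of any disjoint subwords.

The \emph{heights} of $w$ are the exponent sums of its prefixes. A letter passing between heights $e-1$ and $e$ has, or \emph{crosses}, the \emph{edge} $e$. Subtracting the current height from all positions shows that $w$ acts by $x\mapsto\pi_w(x)+\varphi(w)$. Here $\pi_w$ is the composite, over the letters $b^{\pm1}$ of $w$, of the maps $x\mapsto\sigma^{\pm1}(x+e)-e$, where $e$ is the edge of the letter. We call $w$ \emph{straight} on a tape if $\pi_w=1$ there, and simply \emph{straight} if this holds on all $\tau$ tapes.

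Write $u\equiv v$ if $\varphi(u)=\varphi(v)$ and, at each edge, the signed numbers of $b$-letters of $u$ and $v$ agree modulo $7$. This is equality in $C_7\wr\Z$, and using $a$-letters gives the same relation. Call $w$ \emph{balanced} if $w\equiv a^{\varphi(w)}$.

\begin{lem}[Short words are determined by truncations]\label{local}
Let $w$ have at most $\ell_j$ distinct edges.
\begin{enumerate}[(i)]
\item The word $w$ is straight if and only if it is balanced and straight on every $j$-th truncation.
\item On each tape, $w$ scans the same lamps as on the $j$-th truncation. They start in $W(4\ell_j)$ and end in $W(5\ell_j)$. Also $W(3\ell_j)\cdot w\subseteq W(5\ell_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Invariant parts of the support of $\sigma$ at mutual distance at least $\ell_j$ contribute permutations with disjoint supports to $\pi_w$. This applies to the $j$-th truncation and the later collars and replicas. The seven points of such a collar are themselves at least $\ell_j$ apart, so its contribution is trivial exactly when $w$ is balanced. If $\pi'$ denotes $\pi_w$ for $\sigma'$, then a replica of $\sigma'$ contributes
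\begin{equation}\label{lift}
z_i+x\longmapsto z_{i+\pi'(x)-x}+\pi'(x).
\end{equation}
Part (i) follows by induction on the stage.

Let $e_-$ and $e_+$ be the least and greatest edges. The interval $[-3\ell_j-e_+,3\ell_j-e_-]$ lies between $W(3\ell_j)$ and $W(4\ell_j)$. Every factor of $\pi_w$ preserves it, and acts on it as in the truncation. It contains $-e$, the adjusted position of a lamp scanned at edge $e$. This gives (ii).
\end{proof}

\begin{lem}[A word that is not straight mixes the two half-lines]\label{detect}
Suppose that $|x|\leq\ell_j$ and $x$ is not straight, and put $g=3\ell_{j+2}$. On the master tape, $x$ moves at least $\ell_j^{\eta/2}$ points from $[0,g)$ to $[-g,0)$, and at least $\ell_j^{\eta/2}$ points the other way. In particular, $\ov(\xi^gx\xi^g)\geq\ell_j^{\eta/2}$ for $\xi=a^{\pm1}$.
\end{lem}

\begin{proof}
The word $x$ fails to be straight on some $(j+1)$-th truncation. This follows from Lemma \ref{local} if $x$ is balanced, and from the collars of a plain tape otherwise. So the corresponding $\pi'$ displaces some point by a non-zero amount of size less than $8\ell_{j+1}$. For some $p$, this amount is not divisible by the $p$-part $D$ of $B\ell_{j+1}$. By \eqref{lift}, in each corresponding replica of stage $j+1$, one point leaves the interval with index $0$ and another enters it.
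\end{proof}

\begin{lem}\label{period}
If $y\equiv1$ and $|y|\leq\ell_j$, then $y$ commutes with $b^{P_j}$ on every tape.
\end{lem}

\begin{proof}
We show that on every $i$-th truncation with $i>j$, the permutation $y$ is supported in the $b$-invariant set $W(3\ell_i)$ and commutes with $b^{P_j}$. The assertion about the support follows from the proof of Lemma \ref{local}. For $i=j+1$, the permutation $b^{P_j}$ is trivial on this set by Lemma \ref{cycles}. In a later replica, use the coordinates from the proof of Lemma \ref{cycles}. There $y$ acts as on the replicated tape in the first coordinate and trivially in the second, so commutation is inherited.
\end{proof}

\begin{lem}[Closed words]\label{closed}
Let $L=\ell_n$, where $n>1$ is a power of $4$. The word $(a^Lb^{-L})^7$ acts trivially on $X$ and scans exactly $[-4L,3L)$ on each tape. Hence all cyclic permutations of $(a^Lb^{-L})^{\pm7}$ act trivially and have no overlap.
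\end{lem}

\begin{proof}
On an $n$-th truncation, $b^{-L}$ fixes $W(3L)$ pointwise by Lemma \ref{cycles}. It moves every other point $L$ steps to the left, skipping $W(3L)$. So $a^Lb^{-L}$ rotates $[-4L,3L)$ by $L$ and fixes everything else. Its seventh power is balanced and has $L$ edges, so Lemma \ref{local} applies.
\end{proof}

Note that this set of words is preserved by $w\mapsto\bar w$.

\subsection{The group}
Let $a$ and $b$ also act on $Y=\F_7$, by $y\mapsto2y$ and $y\mapsto2y+1$. Words related by $\equiv$ act alike on $Y$. The fixed points of $a$ and $b$ are $0$ and $-1$, and conjugation by $y\mapsto-1-y$ exchanges the two maps.

Let $A$ be a finite abelian group of order $q\geq2$, let $d=20$, and put
\[
M=\bigoplus_{X\times\{0,1\}}A\ \oplus\bigoplus_{Y\times\{0,1\}}\Z^d .
\]
Let $t$ act as $a$ on $(X\sqcup Y)\times\{0\}$ and as $b$ on $(X\sqcup Y)\times\{1\}$, and let $s$ exchange the two copies. Let $F\subseteq M$ consist of the elements with arbitrary values at the point $(-1,0)$ of each tape, a value in $\{-1,0,1\}^d$ at $(0,0)\in Y\times\{0\}$, and value zero elsewhere. Define
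\[
S=\{1,s\}\cup Ft\cup(Ft)^{-1},\qquad G=\langle S\rangle\leqslant M\rtimes\langle s,t\rangle,\qquad K=G\cap M.
\]
Then $K$ is abelian and normal, and $|S^r|\geq q^{\tau r}$. By Lemma \ref{local}(i), the words $a^{e-1}ba^{-e}$ with $1\leq e\leq\ell_j$ generate a finite group of permutations of $X$. So the group induced by $\langle a,b\rangle$ on $X$ is (locally finite)-by-cyclic. A subgroup of finite index in $\langle s,t\rangle$ embeds in the square of this group, so $G$ is elementary amenable.

A product of elements of $S$ gives a word $w$: record a factor from $(Ft)^{\pm1}$ as $a^{\pm1}$ if it is preceded by an even number of factors $s$, and as $b^{\pm1}$ otherwise. For a product of at most $r$ factors, $|w|+\ch(w)\leq r$. The lamps starting in copy $0$ are moved by $w$, and those starting in copy $1$ by $\bar w$.

The \emph{colour} of a letter of $w$ is its type, together with the preimage of its fixed point in $Y$ under the preceding prefix. The $14$ colours correspond to the $14$ summands $\Z^d$. As the factors from $F$ vary, the $M$-component of the product ranges over exactly the following set:
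\begin{itemize}
\item its $A$-part is any function supported on $\Sc(w)\times\{0\}\cup\Sc(\bar w)\times\{1\}$;
\item its value in each summand $\Z^d$ is any vector whose supremum norm is at most the number of letters of that colour.
\end{itemize}
The actions of $w$ and $\bar w$ on $X$ determine the image in $\langle s,t\rangle$ up to $O(1)$ choices.

\section{Normal forms}

\subsection{Lower bounds for the overlap}
An \emph{$R$-section} of $w$ is the subsequence of letters whose edges lie in one residue class modulo $R$. Two letters of the same type in a section are \emph{neighbours} if no letter of that type in the section lies between them. Given a $b$-invariant set $W(\rho)$ on a tape, call an $a$-letter \emph{returning} if the lamp that it carries into $W(\rho)$ has been there before.

\begin{lem}\label{flux}
\begin{enumerate}[(i)]
\item The number of returning letters of $w$ is at most $\ov(w)+2\rho$. It is also at most $\ov(a^{\pm\rho}wa^{\pm\rho})$.
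\item If there is a collar of unit $R$ around $W(\rho)$, and two neighbouring $a$-letters in an $R$-section have opposite signs, then the second is returning.
\item If there is a shell of width $R$ around $W(\rho)$, and two neighbouring $a$-letters in an $R$-section have edges congruent modulo $2R$, then the second is returning.
\end{enumerate}
\end{lem}

\begin{proof}
If $N$ letters are returning, then $2\rho+n_a(w)-N$ lamps visit $W(\rho)$ during $w$. They include all lamps scanned by $w$ or by the added powers of $a$. This gives (i).

In (ii) and (iii), let the first letter have edge $e$. It pushes a lamp out of $W(\rho)$ into an adjacent $b$-cycle, of length $R$ or $2R$ respectively. Until the next $a$-letter with edge congruent to $e$ modulo $R$, every letter moves this lamp one step around the cycle, in the direction given by its sign. So its place in the cycle is determined by the height. Under either hypothesis, that next letter carries it back into $W(\rho)$.
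\end{proof}

\begin{lem}\label{sign}
Suppose that, for every $R\leq g$, all but at most $h$ of the $R$-sections of $w$ contain both $a$ and $a^{-1}$. Then $g\ll1+h+\ov(w)$. In particular, if $a^g$ and $a^{-g}$ are subwords of $w$, then $g\ll1+\ov(w)$.
\end{lem}

\begin{proof}
We may assume $g\geq B^2$. Take the largest $R\leq g$ of the form $B^{v+1}/2$. One plain tape has a collar of unit $R$ around $W(4B^v)$, so Lemma \ref{flux} gives $R-h\leq\ov(w)+16R/B$.
\end{proof}

For a letter $\xi$, a \emph{$\xi$-mark} is a non-empty word $y$ that crosses no edge exactly once and satisfies $y\equiv\xi^g$ for some $g\geq0$. Each of the $g$ edges between its first and last heights is crossed by a letter of the type of $\xi$. The \emph{excess} of $y$ is its number of letters of this type, minus $g$.

\begin{lem}\label{mark}
A $b^{\pm1}$-mark $y$ of excess $h$ satisfies $|y|\ll h+\ch(y)+\ov(y)$.
\end{lem}

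\begin{proof}
Call the right-hand side $E$. A mark whose letters all have one type has positive excess or overlap, so $E\geq1$. All but at most $h$ of the $g$ edges just mentioned carry exactly one $b$-letter, which equals $\xi$. Such an edge is crossed at least three times, in alternating directions, so it carries both $a$ and $a^{-1}$. Lemma \ref{sign} gives $g\ll E$, and hence $n_b(y)\ll E$.

We may assume that $|y|$ is large. On a plain tape, take the largest $\rho=3B^v$ with $\rho\leq|y|/8$, and count the lamps that visit $W(\rho)$. At most $|y|/4$ start there. The number that arrive by translations alone is at most the number of edges of $y$, which is at most $|y|/2$. Any other such lamp is displaced by $\sigma^{\pm1}$ at some $b$-letter, landing outside $W(\rho)$ and within distance $|y|$ of it. The support of $\sigma$ has $O(1)$ points in that region, so there are $O(n_b(y))$ such lamps. Thus $n_a(y)-\ov(y)\leq\frac34|y|+O(E)$, and the lemma follows.
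\end{proof}

\subsection{Patterns}
A \emph{block} with letter $\xi$ and \emph{length} $g\geq1$ is a word $\beta\equiv\xi^g$, written as a concatenation of letters $\xi$ and $\xi$-marks. Every word $\beta\equiv\xi^g$ can be written in this way. Indeed, a letter whose edge is crossed only once must equal $\xi$, and it separates the edges used before it from those used after it. Cutting out all such letters leaves $\xi$-marks.

A \emph{pattern} $\Pi$ is a sequence of blocks $\beta_1,\dots,\beta_k$, with letters $\xi_i\neq\xi_{i+1}$ and lengths $g_i$. It gives four words:
\begin{itemize}
\item the full word $\hat w=\beta_1\cdots\beta_k$;
\item the \emph{skeleton} $w_0=\xi_1^{g_1}\cdots\xi_k^{g_k}$;
\item the words $w_a$ and $w_b$, obtained from $\hat w$ by replacing $\beta_i$ with $\xi_i^{g_i}$ only for the blocks of type $a$, respectively $b$.
\end{itemize}
Let $\mu$ be the total length of the marks, and put
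\[
\cost(\Pi)=k+\mu+\ov(w_a)+\ov(\bar w_b).
\]
This is at least the sum of the costs of any disjoint subpatterns of consecutive blocks. The definitions are symmetric in the two types, and we often argue for one type only.

The \emph{junction} between two blocks is the part of the pattern strictly between them. The pattern is \emph{reducible} if, for some $j$, two blocks with the same letter $a^{\pm1}$ have lengths at least $\ell_{j+3}$, and the subword $x$ of $w_a$ between them is straight with $|x|\leq\ell_j$. It is also reducible if the same holds for a letter $b^{\pm1}$ and the word $\bar w_b$. Otherwise it is \emph{reduced}.

\begin{lem}\label{reduce}
Let $|w|+\ch(w)\leq r$. There is a reduced pattern $\Pi$ with the following properties, where $\delta=\tau r-|\Sc(w_a)|-|\Sc(\bar w_b)|$ is called its \emph{defect}.
\begin{enumerate}[(i)]
\item The words $w_a$ and $\bar w_b$ act on $X$ as $w$ and $\bar w$ do. Moreover, $\Sc(w)\subseteq\Sc(w_a)$ and $\Sc(\bar w)\subseteq\Sc(\bar w_b)$.
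\item We have $|\hat w|\leq|w|$ and $\ch(\hat w)\leq\ch(w)$. The letters of $\hat w$ outside marks form a subsequence of $w$, and keep their colours.
\item If $h$ is the total excess of the marks, then
\begin{equation}\label{defect}
\delta=\tau(r-|\hat w|)+\tau h+\ov(w_a)+\ov(\bar w_b).
\end{equation}
Furthermore, $\cost(\Pi)+r-|w_0|\ll\delta+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Start by cutting $w$ into maximal powers of single letters. Suppose the current pattern is reducible, through two blocks with letter $\xi=a^{\pm1}$ and lengths $g,g'$. Replace these blocks and their junction by the corresponding subword of $w_b$. As $x$ is balanced, this subword can be written as a single block with letter $\xi$.

This step leaves $w_b$ unchanged. In $w_a$ it replaces $\xi^gx\xi^{g'}$ by the power of $\xi$ with the same action. That power scans an interval containing all the lamps scanned before, by Lemma \ref{local}(ii). In $\hat w$, some $b^{\pm1}$-marks are replaced by equivalent powers of $b$, so the new sequence of types is a subsequence of the old one. Any letters created have type $b$ and lie in a block of type $a$, so they stay inside marks until they are removed. The number of blocks decreases, so the process ends at a reduced pattern satisfying (i) and (ii).

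Equation \eqref{defect} holds because $n_a(w_a)+n_b(w_b)=|\hat w|-h$. Since $\ch(\hat w)\leq r-|\hat w|$, Lemma \ref{mark} gives $\mu\ll\delta$. Adjacent blocks of the same type have inverse letters and produce a repeated scan. So $k\leq\delta+1$, which completes (iii).
\end{proof}

Call two patterns \emph{equivalent} if they have the same skeleton, their words $w_a$ have the same action and scanned set, and so do their words $\bar w_b$. The next lemma says that the exact positions of the marks need not be recorded.

\begin{lem}\label{classes}
The patterns of cost at most $\Delta$ with a given skeleton form at most $C^\Delta$ equivalence classes.
\end{lem}

\begin{proof}
Let $\beta$ be a block of type $b$, with marks $y_1,y_2,\dots$ starting at heights $h_1,h_2,\dots$ within $\beta$. Put $y_i'=y_ib^{-\varphi(y_i)}$, so that $y_i'\equiv1$. In the free group,
\begin{equation}\label{slide}
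\beta=\Big(\prod_i b^{h_i}y_i'b^{-h_i}\Big)b^{\varphi(\beta)}.
\end{equation}
Let $P(y_i)=P_j$, where $j$ is least with $2|y_i|\leq\ell_j$. Then $P(y_i)\ll|y_i|^{200}$. By Lemmas \ref{cycles}, \ref{local} and \ref{period}, $b^{P(y_i)}$ commutes with $y_i'$ and fixes $\Sc(y_i)$ pointwise. So the action and scanned set of $\beta$ depend on $h_i$ only modulo $P(y_i)$. There are at most $C^\Delta$ ways to choose the list of marks, distribute it among the blocks, and choose these residues.
\end{proof}

Since $\sum_{g\geq1}g^{-2}<2$, there are at most $2^k\exp(2H)$ sequences of $k$ positive integers with $\sum\log g_i\leq H$. To count patterns it therefore suffices to bound such sums.

\section{The lengths of the blocks}

Throughout this section $\Pi$ is a reduced pattern of cost at most $\Delta$, and $\Lambda=\log(2+|w_0|)$.

\begin{lem}[Long blocks rarely change letter]\label{changes}
In the sequence of blocks of length at least $\ell_j$, the letter changes $O(\Lambda+\Delta/\ell_j)$ times.
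\end{lem}

\begin{proof}
Call a pair of neighbours in an $R$-section of $w_0$ \emph{bad} if their signs are opposite or their edges are congruent modulo $2R$. Let $R=eB^v$, with $e\mid B/2$ and $v\geq1$. Some plain tape has a collar of unit $R$ and a shell of width $R$, both around sets $W(\rho)$ with $\rho\leq7R$. The word $w_0$ is obtained from either of $w_a,w_b$ by deleting and inserting $O(\mu)$ letters, without altering the other edges. By Lemma \ref{flux}, there are therefore $O(R+\Delta)$ bad pairs in all the $R$-sections together.

A \emph{run} of a section is a maximal stretch of letters of one type. Let $k_R$ be the average number of runs in an $R$-section. Deleting a run lowers the number of runs by one or two. If a run is missed by one of the two $2R$-subsections, all its edges are congruent modulo $2R$. Then it contains a bad pair, or it is a single letter lying between a bad pair, or it is the first or last run. Hence
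\[
k_R-k_{2R}\ll1+\Delta/R .
\]
Now let $p\mid B$ be an odd prime, and let $k'$ be the average number of runs with fewer than $p$ distinct edges. Every other run meets all the $pR$-subsections, so $k_R-k_{pR}\leq2k'$. A run with fewer than $p$ edges is missed by at least half of the $2^\nu R$-subsections, so $k_R-k_{2^\nu R}\geq k'/2$. Thus
\[
k_R-k_{pR}\leq4(k_R-k_{2^\nu R}).
\]
Pass from $u=B^v$ to $Bu$ by multiplying first by the odd primes and then repeatedly by $2$. This gives $k_u-k_{Bu}\ll1+\Delta/u$. As $k_u\leq1$ for $u\geq2|w_0|$, we obtain $k_{\ell_j}\ll\Lambda+\Delta/\ell_j$.

A block of length at least $\ell_j$ meets every $\ell_j$-section. So these blocks change type at most $k_{\ell_j}$ times. Each change of sign within a type gives a bad pair in every section, so it occurs $O(1+\Delta/\ell_j)$ times.
\end{proof}

\begin{lem}\label{entropy}
We have $\sum_i\log g_i\ll\Delta+\Lambda^2$.
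\end{lem}

\begin{proof}
Let $N_j$ be the number of blocks of length at least $\ell_j$. Consider the junctions between consecutive blocks of length at least $\ell_{j+4}$. At most $N_j-N_{j+4}$ of them contain a block of length at least $\ell_j$. Of the rest, at most $\Delta\ell_j^{-\eta}$ have more than $\ell_{j+1}$ letters in $\hat w$. Lemma \ref{changes} bounds the number that join different letters. Since $\Pi$ is reduced, Lemma \ref{detect} applies to each remaining junction. Together with halves of the two adjacent blocks, it has overlap at least $\ell_j^{\eta/2}$. Adding up gives
\[
N_{j+4}\leq\tfrac12N_j+O(\Lambda+\Delta\ell_j^{-\eta/2}).
\]
Multiply by $v_{j+4}\leq1.1v_j$ and sum over the $j$ with $\ell_j\leq|w_0|$. We get $\sum_jv_jN_j\ll\Delta+\Lambda^2$. Finally, $\sum_i\log g_i\ll k+\sum_jv_jN_j$.
\end{proof}

\begin{lem}[Separation of scales]\label{separate}
Let $\Delta$ be sufficiently large, and let $j_0\geq100\log_2\Delta$ be a power of $4$. There is a $j$ with $j_0\leq j\leq j_0+50\log_2\Delta$ such that every block is either \emph{short}, of length less than $\ell_j$, or \emph{long}, of length at least $\ell_{j+4}$. Moreover:
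\begin{enumerate}[(i)]
\item long blocks of the same type have the same letter, and consecutive long blocks have different types;
\item if $i>j$, and the long blocks preceding and following a long block both have length at least $3\ell_{i+1}$, then its length is within $4\Delta\ell_j$ of a multiple of $P_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq j_0$ we have $\log\ell_j\geq\Delta^{0.001}$, so $\ell_j^{\eta/2}>4\Delta$. Fix such a $j$ for now, and call a junction between consecutive long blocks \emph{clean} if all its blocks are short. The first half of (i) follows from Lemma \ref{sign}. A clean junction has at most $\Delta\ell_j\leq\ell_{j+1}$ letters. By Lemma \ref{detect} it cannot join equal letters, so it joins different types.

We next prove (ii) for a block $\beta$ whose two junctions are clean. Say $\beta$ has type $b$ and length $g$. Use the shell of width $R=R_p$ from stage $i$ of the master tape. Consider the subword $\xi^Rx\beta x'\xi^R$ of $w_a$, where $x,x'$ are the junctions and $\xi=a^{\pm1}$. The adjacent blocks are long enough for the second bound of Lemma \ref{flux}(i), so this subword has at most $\Delta$ returning letters.

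Discard the at most $2\Delta\ell_j$ residue classes that contain an edge of $x$, of $x'$ or of a mark. Every other $R$-section has the form $\xi b^{\pm N}\xi$, and its last letter is returning if $N$ is odd. Among $g$ consecutive integers, exactly $\dist(g,2R\Z)$ classes modulo $R$ occur an odd number of times. So $\dist(g,2R_p\Z)\leq4\Delta\ell_j<\ell_i$ for every $p\mid B$. All the numbers $2R_p$ are multiples of $2\ell_i$, so their multiples nearest to $g$ coincide. Their least common multiple is $P_i$, which proves (ii) for $\beta$.

It remains to find a $j$ for which $E_j=N_j-N_{j+4}$ vanishes. For $j$ in the stated range, $P_{j+1}\geq\ell_{j+45}$. So a long block with two clean junctions has length at least $\ell_{j+44}$. At most $E_j$ junctions are not clean, whence
\[
E_{j+4}+E_{j+8}+\dots+E_{j+40}\leq2E_j+2 .
\]
If $E_j\geq1$, one of these ten terms is at most $E_j/2$. Starting from $E_{j_0}\leq\Delta$, we reach zero in at most $\log_2\Delta+1$ steps.
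\end{proof}

\section{Degree of commutativity}

Let $L=\ell_n$, where $n$ is a large power of $4$, and let $r\in\{14L+14,\,14L+15\}$. Each expression of an element of $S^r$ as a product of at most $r$ generators gives a word $w$, and hence a pattern by Lemma \ref{reduce}. We call the words
\[
a^x(b^{-L}a^L)^6b^{-L}a^y\qquad(x,y\geq1)
\]
\emph{standard}, together with the words obtained from them by exchanging the types or reversing all signs.

\begin{prop}\label{count}
There is a class of patterns, called \emph{polygonal}, with the following properties.
\begin{enumerate}[(i)]
\item At most $C^{\delta+1}q^{\tau r-\delta}L^{14d+1/2}$ elements of $S^r$ have a non-polygonal pattern of defect $\delta$.
\item At most $C^{\delta+1}q^{\tau r-\delta}L^{14d+1}$ elements have a polygonal pattern of defect $\delta$.
\item A polygonal pattern has $\ch(\hat w)\geq14$. If its defect is less than $15\tau$, then $w=\hat w=w_0$ is standard and has length $r-14$.
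\end{enumerate}
\end{prop}

\begin{proof}
Let $n_c$ be the number of letters of colour $c$ in the skeleton. By Lemma \ref{reduce}, an equivalence class of patterns accounts for
\begin{equation}\label{weight}
O\Big(q^{\tau r-\delta}\prod_c(n_c+\delta+1)^d\Big)=O(q^{\tau r-\delta}L^{14d})
\end{equation}
elements. In Steps 1--3 we discard families that satisfy the bound in (i). The patterns left over are the polygonal ones.

\smallskip\noindent\emph{Step 1: the main blocks.}
If $\delta>(\log r)^2$, there are at most $C^\delta$ classes by Lemmas \ref{classes} and \ref{entropy}, and we discard them. Otherwise the cost is at most $\Delta=(\log r)^3$. Apply Lemma \ref{separate} with $j_0=n/4$. Since $\log r\asymp(1+\eta)^n$, this is allowed, and $\log\ell_{j+4}\leq(\log r)^{0.3}$. Put $E=4\Delta\ell_j=L^{o(1)}$.

Consider a long block that is neither the first nor the last, and let $g$ be the smaller length of the two adjacent long blocks. Take the largest $i\leq n-1$ with $3\ell_{i+1}\leq g$. Then $i>j$, $P_i\mid L$ and $P_i\geq\min(g^{90},L)$. The length of our block is within $E$ of a positive multiple of $P_i$. So if this length is less than $L/2$, it is at least $g^{80}$.

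It follows that the long blocks consist of an initial segment in which each length is at least the $80$th power of the previous one, then $O(1)$ blocks of length at least $L/2$, and then a final segment decreasing in the same manner. In particular, there are $O(\log\log r)$ long blocks, and at most two have length in $[L^{0.01},L^{0.09}]$.

Choose $\theta\in\{L^{0.03},L^{0.06},L^{0.09}\}$ so that no length lies in $[\theta L^{-0.02},\theta)$, and put $\rho=\theta L^{-0.01}$. Call the blocks of length at least $\theta$ \emph{main}, and number them $1,\dots,m$. They are consecutive among the long blocks, so they alternate in type. The other blocks and the marks have total length at most $\rho$. For $1<i<m$, the exponent sum of main block $i$ is within $E$ of $\kappa_iL$, for some integer $\kappa_i\neq0$. Comparing lengths gives
\begin{equation}\label{kappa}
\sum_{1<i<m}|\kappa_i|\leq13,\qquad m\leq15.
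\end{equation}

The lengths of the long blocks that are not main can be chosen in at most $L^{0.19}$ ways. Applying Lemma \ref{entropy} to each maximal string of short blocks shows that the logarithms of the short lengths sum to $O(\delta)+o(\log r)$. So, given the lengths of the main blocks, there are at most $C^{\delta+1}L^{0.2}$ classes.

\smallskip\noindent\emph{Step 2: the colours.}
All letters of a block of the skeleton have the same colour. If the main blocks miss a colour, then \eqref{weight} improves by a factor $O((\rho/L)^d)=O(L^{-18})$. There are only $O(L^{15})$ choices of main lengths, so we discard these patterns. Hence $m\in\{14,15\}$. Writing $c_i\in\F_7$ for the point in the colour of main block $i$, the $c_i$ with $i$ odd cover $\F_7$, and so do those with $i$ even.

Let $\omega=2^{-L}\in\F_7$. This is a primitive cube root of unity, since $3\nmid L$. We claim that
\begin{equation}\label{rot}
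c_{i+1}-c_i=\omega^{\kappa_i}(c_{i-1}-c_i)\qquad(1<i<m).
\end{equation}
Say block $i$ has type $b$, and let $v$ be the subword of $w_a$ between main blocks $i-1$ and $i+1$. Rewrite block $i$ using \eqref{slide}, reducing the starting height of each mark $y$ modulo $P(y)$. This gives a word $x_1b^{\kappa_iL}x_2\equiv v$ that acts as $v$ on $X$, with $|x_1x_2|\leq\ell_{j+1}$. The displayed power of $b$ has the colour of block $i$.

By Lemma \ref{local}(ii), $x_1$ maps $W(3\ell_{j+3})$ into $W(3L)$, where $b^L$ is trivial. So $v$ agrees with $x_1x_2$ on $W(3\ell_{j+3})$. If $x_1x_2$ were not straight, Lemma \ref{detect} would give $\ov(w_a)>\Delta$. Therefore
\begin{equation}\label{bal}
x_1x_2\text{ is balanced.}
\end{equation}
In particular, $x_1x_2$ fixes $0\in Y$. Let $u$ be the prefix of $w_a$ before $v$. The affine map $ux_1$ sends $c_{i-1}$, $c_i$ and $c_{i+1}$ to $0\cdot x_1$, $-1$ and $0\cdot x_1b^{-\kappa_iL}$. This proves \eqref{rot}.

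Put $D_i=c_{i+1}-c_i$, so that $D_i=-\omega^{\kappa_i}D_{i-1}$. By \eqref{kappa}, all $|\kappa_i|$ equal $1$, except that one may equal $2$ when $m=14$.

Suppose the main blocks of the two types have the same sign. If $\kappa_{i+1}=\dots=\kappa_{i+5}=\pm1$, then $c_{i+6}=c_i$, because $-\omega^{\pm1}$ has order $6$. This applies with $i=2$ if $m=15$, and with $i=1$ or $i=8$ if $m=14$. In each case a colour is missed. So the two types have opposite signs.

Suppose next that $|\kappa_i|=2$. Inverting $\omega$ if necessary, assume $\kappa_i=2$. Put $\gamma=(1-\omega)D_{i-1}$. For $h\equiv i\pmod2$, the difference $c_{h+1}-c_{h-1}$ equals $\gamma$ if $h<i$, equals $(1+\omega)\gamma$ if $h=i$, and equals $\omega\gamma$ if $h>i$. With $c^*=c_{i-1}+\gamma$, each of the seven points with index of the other parity is therefore $c^*-z\gamma$ or $c^*+z\omega\gamma$, for some $1\leq z\leq6$. These points coincide if $\gamma=0$ and miss $c^*$ otherwise, a contradiction.

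Thus all $|\kappa_i|=1$. The rest of the argument is symmetric in the types and in the signs, so we assume that the main letters are $a,b^{-1},a,b^{-1},\dots$.

\smallskip\noindent\emph{Step 3: the case $m=14$.}
A plain tape has a shell of width $L$ around $W(3L)$. So Lemma \ref{flux}(iii) gives the following.
\begin{itemize}
\item[$(*)$] If all but $h$ of the $a$-letters of a word have their edges among $L$ consecutive integers, then at most $7L+2h$ lamps of a plain tape visit $W(3L)$.
\end{itemize}
Let $x\leq2L+O(\rho)$ be the length of the first main block. Apply $(*)$, with $h=O(\rho)$, to the part of $w_a$ from the end of the first main block to the end of the last. By Lemma \ref{local}(ii), the lamps scanned before this part lie in $W(5\ell_{n-1}+x)\subseteq W(3L)$ when it begins. Those scanned after it lie in $W(3L)$ when it ends. So $w_a$ scans at most $7L+O(\rho)$ lamps of this tape.

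As $n_a(w_a)\geq x+6L-O(\rho)$, we get $x\leq L+O(\rho)$. The same argument for $\bar w_b^{-1}$ bounds the last main block. The two lengths sum to $2L+O(\rho)$, so each is $L+O(\rho)$. This leaves at most $C^{\delta+1}\rho^2E^{12}L^{0.2}\leq C^{\delta+1}L^{1/2}$ classes, which we discard. Part (i) is proved.

\smallskip\noindent\emph{Step 4: the case $m=15$.}
Put $D=\delta+1$. Call the letters $a^{-1}$ and $b$ \emph{wrong}. By Lemma \ref{sign}, a block with a wrong letter has length $O(D)$, so the skeleton has $O(D^2)$ wrong letters. Let $H_i$ be the greatest height, for $i$ odd, or the least height, for $i$ even, of the skeleton on the junction between main blocks $i$ and $i+1$. We claim that
\begin{equation}\label{side}
|H_i-H_{i+1}|=L+O(D^2)\qquad(1\leq i\leq13).
\end{equation}

Say $i$ is odd. Take a power $R$ of $B$ with $10\rho<R\leq10B\rho$. Then $2R\mid L$ and $4R\leq\theta$, and a plain tape has a shell of width $R$ around $W(3R)$. Consider the subword $a^Rx\beta x'a^R$ of $w_a$, where $\beta$ is main block $i+1$. By Lemma \ref{flux}(i) it has $O(D)$ returning letters. Discard the $O(D^2)$ residue classes modulo $R$ that meet a mark or a wrong letter.

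In any other section, the $a$-letters are exactly the upward steps. Each junction crosses at most one edge of the class. So the last $a$-letter before $\beta$ crosses the highest edge of the class in $(H_{i+1},H_i]$, and the first one after $\beta$ crosses the lowest. The latter is returning if the class meets this interval an odd number of times. Thus $\dist(H_i-H_{i+1},2R\Z)\ll D^2$. Since $|H_i-H_{i+1}-L|<R$, this proves \eqref{side}.

The first and last main blocks have lengths at least $\theta$, with sum $L+O(\rho)$. With \eqref{side}, this puts all heights of the skeleton in an interval of length $L+O(D^2)$. There are $O(D)$ blocks, so $(*)$ applies to $\bar w_b$ with $h=O(D^3)$. Hence the skeleton has at most $7L+O(D^3)$ downward steps.

Cut the skeleton into $15$ legs at block boundaries where the heights $H_i$ are attained. The seven descending legs already need $7L-O(D^2)$ downward steps. So in each leg, all but $O(D^3)$ letters equal the letter of its main block.

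Now apply Lemma \ref{separate} again, with $\Delta'=CD$ for a large constant $C$ and with the least permitted $j_0$. The resulting index $j'$ satisfies
\[
(\Delta')^{0.001}\leq\log\ell_{j'}<\log\ell_{j'+4}\leq(\Delta')^{0.1}.
\]
The main blocks are long in the new sense, and all long blocks in one leg have the same letter. Consecutive long blocks have different types, so the main blocks are the only long ones. By Lemma \ref{entropy}, applied to the $16$ remaining strings of blocks, the logarithms of the other lengths sum to $O(D)$.

Given those blocks, \eqref{side} leaves $O(D^2)$ choices for each inner main length. There are $O(L)$ choices for the first, and then $O(D)$ for the last. By Lemma \ref{classes} there are at most $C^DL$ classes, which proves (ii).

\smallskip\noindent\emph{Step 5: small defect.}
The main blocks give $\ch(\hat w)\geq14$. Suppose that $\delta<15\tau$. By \eqref{defect}, we have $|\hat w|=r-14$ and $\ch(\hat w)=14$, and no mark has positive excess. Also, neither $w_a$ nor $\bar w_b$ contains $aa^{-1}$ or $a^{-1}a$, since these have overlap $\tau$.

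Suppose there is a mark, say of type $a$. Having no excess, it contains both $b$ and $b^{-1}$. These are never adjacent, so its types contain the subsequence $b,a,b$. With one unmarked letter from each main block, this gives $\ch(\hat w)\geq16$, a contradiction.

So there are no marks, and the $15$ main blocks are the only blocks. A non-zero power of a letter $b^{\pm1}$ is not balanced, so \eqref{bal} shows that the inner lengths are exactly $L$. Finally, $|w|\leq r-14$, so $w=\hat w$ by Lemma \ref{reduce}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r=14L+14$ and $Z=q^{14\tau L}L^{14d+1}$. Below, $q$ is large and fixed, and $o(1)$ refers to $n\to\infty$.

The standard words of length $14L$ are cyclic permutations of $(a^Lb^{-L})^{\pm7}$. By Lemma \ref{closed}, they act trivially on $X$ and have no overlap. On $Y$, the word $a^Lb^{-L}$ acts as a non-zero translation. So they act trivially on $Y$ too, and each colour occurs $L$ times. A product with such a word and $14$ factors $s$ therefore lies in $K$.

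The words $a^x(b^{-L}a^L)^6b^{-L}a^{L-x}$ with $0<x<L$ scan distinct intervals of a given tape. Counting only the elements with non-zero values at both ends of the interval, we obtain
\[
|K\cap S^r|\gg Z .
\]
By Proposition \ref{count}(iii), an element outside $K$ cannot have a polygonal pattern of defect less than $15\tau$. Summing (i) and (ii) over $\delta$ gives
\[
|S^r\setminus K|\leq\big(O(1/q)+o(1)\big)Z .
\]
This proves the theorem when $\Gamma$ is trivial.

In general, let $T$ generate $\Gamma$, and generate $G\times\Gamma$ by $S\cup T$. By \eqref{defect}, an element of $S^{r-k}$ has a pattern of defect at least $\tau(k+\ch(\hat w))$. So Proposition \ref{count} gives $|S^{r-k}|\ll(C/q)^kZ$ for all $k\geq1$, once $n$ is large in terms of $q$. The number of elements of $(S\cup T)^r$ outside $G$ is then at most $\sum_{k\geq1}|T|^k|S^{r-k}|=O(|T|/q)Z$. It remains to take $q$ large in terms of $\varepsilon$ and $|T|$.
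\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(i) Take $G$ and $S$ from Section 2. Since $K$ is abelian, $\dc_S(G)\geq1-O(1/q)$.

If $x,y\in S$ do not commute, then for any $g,h$ one of the pairs $(g,h)$, $(gx,h)$, $(g,hy)$, $(gx,hy)$ does not commute. So in every non-abelian group
\begin{equation}\label{gap}
|\{(g,h)\in S^{r+1}\times S^{r+1}:gh\neq hg\}|\geq\tfrac14|S^r|^2 .
\end{equation}
In a standard word of length $14L+1$, the last letter repeats the first scan on each tape. So at radius $14L+15$ every polygonal pattern has defect at least $15\tau$. Proposition \ref{count} gives $|S^{14L+15}|\ll Z\ll|S^{14L+14}|$ for large $n$. By \eqref{gap}, the proportion of commuting pairs at radius $14L+15$ is bounded away from $1$, uniformly in $q$. Hence the sequence does not converge when $q$ is large.

Now suppose that $g\in S^r\setminus\{1,s\}$ has no other conjugate in $S^r$. All cyclic permutations of a geodesic for $g$ represent $g$, so $g$ commutes with each of its letters. In particular, it commutes with some element of $Ft$. If $s$ does not occur, then $g$ lies in $\langle Ft\rangle\cong(A^\tau\wr\Z)\times\Z^d$. It is then determined by that element of $Ft$, its exponent sum in $t$, and its $\Z^d$-part.

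If $s$ occurs, then the image of $g$ commutes with $s$ and $t$. The infinite orbits of $t$ are the tapes in $X\times\{0\}$. So the image translates each of them, by $O(r^2)$ according to Lemma \ref{local}(ii), and these translations determine it up to $O(1)$ choices. Two such elements with the same image and the same element of $Ft$ differ by an element of $M$ fixed by $s$ and $t$, whose $A$-part must vanish.

Altogether there are $r^{O(1)}$ such elements $g$. So $c(S^r)\leq\frac12|S^r|+r^{O(1)}$, and $\crat_S(G)\leq1/2$.

(ii) Let $\Gamma=\langle T\rangle$ be the integer Heisenberg group, and let $H=G\times\Gamma$. Take $S_1=S\cup T$ and $S_2=S\times T$. The first claim follows from the proof of Theorem \ref{main}. Since $S_2^r=S^r\times T^r$, we have $\dc_{S_2}(H)\leq\dc_T(\Gamma)$. The latter is $0$ by \cite{AMV}, because $\Gamma$ has polynomial growth and is not virtually abelian.
\end{proof}

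\section{Elements of finite order}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $A$ be an elementary abelian $p$-group. If $p$ is odd, choose $B$ coprime to $p$. We modify the action on the summands $\Z^d$, now allowing any fixed $d\geq20$. Let $\alpha,\beta$ lie in a finite subgroup $\Phi$ of $GL(d,\Z)$. As $t$ permutes the points, let it also apply $\alpha$ to the values on $Y\times\{0\}$ and $\beta$ to those on $Y\times\{1\}$. In the definition of $F$, replace $\{-1,0,1\}^d$ by a $\Phi$-invariant generating set of $\Z^d$.

A colour that occurs $N$ times still allows $\asymp(N+1)^d$ values. The image in $\langle s,t\rangle$ is still determined up to $O(1)$ choices by the actions on $X$. So the estimates in the proof of Theorem \ref{main} are unchanged, apart from their constants. For large $q$ and $n$, all but a proportion $\varepsilon$ of the ball of radius $14L+14$ consists of products with $14$ factors $s$ and a standard word of length $14L$.

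We choose $\alpha$ and $\beta$ so that, for infinitely many of our $L$, the element $\iota=(\alpha^L\beta^{-L})^7$ is central in $\Phi$ and satisfies $1+\iota+\dots+\iota^{p-1}=0$. For odd $p$, take the lattice $\Z[\zeta]^{20}$, where $\zeta$ is a primitive $7p$-th root of unity, with $\alpha=\zeta$ and $\beta=1$.

For $p=2$, let $\Phi=SL(2,\F_7)$ act on the odd integer-valued functions on $\F_7^2$. Restrict to infinitely many $L$ in one residue class modulo $7$, which is non-zero. Choose unipotent $\alpha,\beta$ with
\[
\alpha^L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\beta^{-L}=\begin{pmatrix}1&0\\3&1\end{pmatrix}.
\]
Their product has trace $-2$, so it is minus a unipotent matrix, and $\iota=-1$.

Each of the products described above acts trivially on the summands $A$, and by $\iota^{\pm1}$ on each summand $\Z^d$. It therefore has order $p$.
\end{proof}

\section{Conjugacy ratios}

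As in \cite{CCM,Guo}, we use cyclic permutations of geodesics. Instead of showing that they represent distinct elements, we show that they have distinct prefixes of logarithmic length.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $\lambda=\lim|S^r|^{1/r}>1$, so that $|S^r|\geq\lambda^r$ for all $r$. Let $N$ be large, $N<r\leq2N$, and $k=\lceil\kappa\log N\rceil$. Here $\kappa$ is a large constant, and $\gamma$ below is a small one, both depending on $G$ and $S$. Represent each conjugacy class meeting $S^r$ by its shortlex-least word. Distinct subwords of this word represent distinct elements.

Suppose the word has fewer than $\gamma N$ distinct subwords of length $k$. Then some residue class modulo $k$ contains fewer than $\gamma N/k$ of the positions at which such a subword first occurs. Cut the word at the positions in this class. Every other piece of length $k$ is specified by the starting position of an earlier occurrence. So the number of these words is at most
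\[
(2N+1)\,k\,(4N)^{2N/k}\,|S|^{\gamma N+2k}\leq\lambda^{N/2}.
\]
For each remaining class, cyclic permutation gives at least $\gamma N$ pairs $(u,v)\in S^k\times S^{r-k}$ with $uv$ in that class. Hence
\[
\frac{c(S^r)}{|S^r|}\leq\lambda^{-N/2}+\frac{\exp(x_r)}{\gamma N},
\qquad\text{where}\quad x_r=\log\frac{|S^k|\,|S^{r-k}|}{|S^r|}\geq0 .
\]
By telescoping,
\[
\sum_{N<r\leq2N}x_r=N\log|S^k|-\sum_{0\leq i<k}\log\frac{|S^{2N-i}|}{|S^{N-i}|}=o(Nk).
\]
So $x_r\leq\frac\varepsilon2\log N$ for all but $o(N)$ values of $r$ in $(N,2N]$, which proves the theorem.
\end{proof}

\end{document}
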